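\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PDIP}{\mathtt{PDIP}}
\newcommand{\BESQ}{\mathtt{BESQ}}
\newcommand{\Gam}{\mathtt{Gamma}}

\begin{document}

\title[Interval partition diffusions by Poisson sampling]
{Diffusions on a space of interval partitions:\\ A proof by Poisson sampling}
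\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Rizzolo, Shi and Winkel showed that an explicit two-parameter family of
branching kernels on interval partitions, with dust allowed, is the semigroup of
a self-similar Feller diffusion, and that de-Poissonization turns this process
into a Feller diffusion with Poisson--Dirichlet stationary law. Their proof
builds the process from marked stable L\'evy processes. We give a short proof
that works with the kernels alone. We record the sampling probabilities of a
partition in a noncommutative series and show that the kernel acts on this
series as the exponential of the seating rule of the ordered Chinese restaurant.
The semigroup property, the Feller property, path-continuity, stationarity and
the generator all follow from this identity. We also reprove that there is no
dust at any positive time.
\end{abstract}

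\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper gives a new proof of the main theorems of Forman, Rizzolo, Shi and
Winkel \cite{FRSW23} on interval partition diffusions with parameters
$\alpha\in(0,1)$ and $\theta\ge0$. Both parameters are fixed throughout. The
diffusions are ordered versions of those of Ethier and Kurtz \cite{EK81} and
Petrov \cite{Petrov09}. Their stationary laws are the Poisson--Dirichlet interval
partitions $\PDIP(\alpha,\theta)$ of Gnedin and Pitman \cite{GP05}, whose
definition is recalled in Section \ref{sec:crp}.

The proof in \cite{FRSW23} builds on \cite{FPRW20,FPRW21,FRSW22}. It reads the
process off a stable L\'evy process whose jumps carry squared Bessel excursions,
and it obtains the Feller property from a coupling by skew Brownian motions. We
use none of this. Apart from textbook material, our only input is a static fact
from \cite{PW09}: the law of a finite sample from $\PDIP(\alpha,\theta)$.

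\subsection{Kernels from Poisson samples}

Let $\cK$ be the set of compact subsets of $[0,\infty)$ that contain $0$, with
the Hausdorff metric. The \emph{mass} of $K\in\cK$ is $M(K)=\max K$, its
\emph{blocks} are the components of $[0,M(K)]\setminus K$, and its \emph{dust}
is $\Leb(K)$. Listing the blocks and the mass identifies $\cK$ isometrically with
the space $\mathcal I_H^*$ of generalized interval partitions of \cite{FRSW23}.
The dust-free sets correspond to the subspace $\mathcal I_H$ of interval
partitions. We write $[b]=\{0,b\}$ for a single block and
$K\star K'=K\cup(M(K)+K')$ for concatenation.

A \emph{composition} is a finite, possibly empty, sequence $\sigma$ of positive
integers. It has sum $|\sigma|$ and length $\ell(\sigma)$. Given points
$s_1<\dots<s_n$ of $[0,M(K)]$, put $s_i$ and $s_{i+1}$ in the same group when
$[s_i,s_{i+1}]\cap K=\varnothing$. The group sizes, read from left to right, form
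a composition of $n$, the \emph{pattern} of the points. A point that lies in $K$
forms a group by itself. We write $\Gam(a,r)$ for the gamma law of shape $a$ and
rate $r$, with $\Gam(0,r)=\delta_0$.

\begin{definition}[$\kappa_y$]\label{def:kernel}
Let $y>0$ and $t=2y$. For a composition $\rho$ of length $k$, let
$\Gamma_y(\rho,\cdot\,)$ be the law of
\[
G_0R_0\star[L_1]\star G_1R_1\star\dots\star[L_k]\star G_kR_k .
\]
Here all variables are independent, $G_0\sim\Gam(\theta,1/t)$,
$R_0\sim\PDIP(\alpha,\theta)$, and for $i\ge1$,
\[
L_i\sim\Gam(\rho_i-\alpha,1/t),\qquad G_i\sim\Gam(\alpha,1/t),\qquad
R_i\sim\PDIP(\alpha,\alpha).
\]
Let $\kappa_y(K,\cdot\,)$ be the mixture of these laws in which $\rho$ is the
pattern of a Poisson process of rate $1/t$ on $[0,M(K)]$. Set
$\kappa_0(K,\cdot\,)=\delta_K$.
\end{definition}

These are the kernels $\kappa_y^{\alpha,\theta}$ of \cite{FRSW23}, as we check in
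Section \ref{sec:agree}. Our main goal is the following result,
\cite[Theorem 1.5]{FRSW23}.

\begin{theorem}\label{thm:main}
The kernels $(\kappa_y,\,y\ge0)$ form a Feller semigroup on $\cK$. From every
initial state, the associated process $(K_y,\,y\ge0)$ has a version with
continuous paths. It is self-similar: for $c>0$, the process
$(cK_{y/c},\,y\ge0)$ has the same semigroup.
\end{theorem}

We always take the continuous version, and we put $M_y=M(K_y)$. The next
statement, together with Theorem \ref{thm:main}, contains
\cite[Proposition 1.3]{FRSW23}.

\begin{proposition}\label{prop:more}
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item \emph{Total mass}: $(M_y,\,y\ge0)$ is a squared Bessel process of
dimension $2\theta$, or $\BESQ(2\theta)$.
\item \emph{Pseudo-stationarity}: let $Z$ be a $\BESQ(2\theta)$ with any initial
law, independent of $R\sim\PDIP(\alpha,\theta)$. If $K_0\overset{d}{=}Z_0R$, then
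$K_y\overset{d}{=}Z_yR$ for each $y\ge0$.
\item \emph{Absence of dust}: from every initial state, almost surely
$\Leb(K_y)=0$ for all $y>0$. Hence the process restricts to a path-continuous
Hunt process on $\mathcal I_H$.
\end{enumerate}
\end{proposition}

\subsection{Unit-mass processes and their generator}

Let $\cK_1=\{K\in\cK\colon M(K)=1\}$. For a process started in $\cK_1$, its
\emph{de-Poissonization} is
\begin{equation}\label{eq:depois}
\bar K_u=\frac{K_{\tau(u)}}{M_{\tau(u)}},\qquad
\tau(u)=\inf\Big\{y\ge0\colon\int_0^y\frac{dz}{M_z}>u\Big\},\qquad u\ge0.
\end{equation}
For a composition $\sigma$ of $n$, let $p_\sigma(K)$ be the $n$-dimensional volume
of the set of tuples $0<s_1<\dots<s_n<M(K)$ with pattern $\sigma$, and let
$p_\varnothing=1$. Write $\sigma-\square_j$ for $\sigma$ with its $j$th part
lowered by one, and deleted if it was equal to $1$. Put
$\lambda_n=n(n-1+\theta)$ and
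\begin{equation}\label{eq:D}
Dp_\sigma=\sum_{j\colon\sigma_j\ge2}(\sigma_j-1-\alpha)\,p_{\sigma-\square_j}
+\sum_{j\colon\sigma_j=1}\eta_j\,p_{\sigma-\square_j},\qquad
\cA p_\sigma=Dp_\sigma-\lambda_{|\sigma|}p_\sigma,
\end{equation}
where $\eta_1=\theta$ and $\eta_j=\alpha$ for $j\ge2$. The monomial
quasi-symmetric functions used in \cite{FRSW23,RLR} are
$m_\sigma^\circ=p_\sigma\prod_j\sigma_j!$, and on $\cK_1$ the operator $\cA$ is
the $\cA_{\alpha,\theta}$ of those papers. The following is
\cite[Theorems 1.8 and 1.10]{FRSW23}.

\begin{theorem}\label{thm:unit}
The process $(\bar K_u,\,u\ge0)$ is a path-continuous Feller process on $\cK_1$,
and $\PDIP(\alpha,\theta)$ is stationary for it. The span of the $p_\sigma$ is a
core for its generator, which acts there as $2\cA$.
\end{theorem}

\subsection{Method and related work}

We collect the $p_\sigma(K)$ into a series $S(K)$ in noncommuting variables, so
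that concatenation becomes multiplication. The seating rule of the ordered
Chinese restaurant is a linear operator $Q_\theta$ on such series. The central
step is the identity
\[
\EV[S(K_y)]=e^{2yQ_\theta}S(K_0).
\]
The branching property on the left matches a Leibniz rule on the right. This
reduces the identity to the case of one block, where it is Vandermonde's
convolution. Sets with dust are reached by continuity. We have not found this
identity in the literature, nor a proof of Theorem \ref{thm:main} that avoids
marked L\'evy processes.

Several ingredients are borrowed. The functions $p_\sigma$ and their basic
properties are due to Gnedin \cite{Gnedin97}, and $S$ is the usual Cauchy series
of noncommutative symmetric functions \cite{GKLLRT}. The closest earlier work is
by Rivera-Lopez and Rizzolo \cite{RLR}, who found $\cA$ and obtained its diffusion
as a limit of up-down chains, following Borodin and Olshanski \cite{BO09} and
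Petrov \cite{Petrov09}. F\'eray and Rivera-Lopez \cite{FRL} give a general
framework for such limits. From this line of work we take the use of a triangular
action on sampling functions. That approach constructs the unit-mass process, but
it does not identify the kernels $\kappa_y$. Shi and Winkel \cite{SW} obtain the
self-similar process as a scaling limit, again through marked L\'evy processes.

In unordered settings, transition functions that are mixtures over a finite sample
appear in \cite{EG93,GRSZ}, and Poisson sampling on a cone appears in \cite{BO13}.
De-Poissonization goes back to Shiga \cite{Shiga90}. To exclude dust we follow
Ethier's plan \cite{Ethier14} of treating the stationary process first and then
using absolute continuity.

The Ray--Knight theorems and the results on diversity in \cite{FRSW23} are
separate statements about the pathwise construction. We do not reprove them.

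\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the facts we need about sampling. In Section
\ref{sec:ss} we prove the identity above and deduce Theorem \ref{thm:main} and
Proposition \ref{prop:more}(i)--(ii). Theorem \ref{thm:unit} is proved in Section
\ref{sec:unit}, and Proposition \ref{prop:more}(iii) in Section \ref{sec:dust}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The state space and its polynomials}

The sets $\{M\le m\}$ are compact, so $\cK$ is locally compact and $\cK_1$ is
compact. Finite sets are dense in $\cK$. Let $\cP$ be the linear span of the
$p_\sigma$. By definition,
\begin{equation}\label{eq:basic}
p_{(1)}=M,\qquad \sum_{|\sigma|=n}p_\sigma=\frac{M^n}{n!},\qquad
p_\sigma(cK)=c^{|\sigma|}p_\sigma(K).
\end{equation}
In particular, each $f\in\cP$ is bounded by a polynomial in $M$. Parts (i) and
(ii) of the next lemma are essentially in \cite{Gnedin97}; we include the proofs.

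\begin{lemma}\label{lem:poly}
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $\cP$ is an algebra of continuous functions on $\cK$.
\item $\cP$ separates points. If $p_\sigma(K_j)\to p_\sigma(K)$ for all $\sigma$,
then $K_j\to K$.
\item Let $\mu,\nu$ be probability measures on $\cK$ with
$\mu(p_\sigma)=\nu(p_\sigma)$ for all $\sigma$. If
$\mu(e^{\varepsilon M})<\infty$ for some $\varepsilon>0$, then $\mu=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When two increasing tuples are merged, the interleaving and the pattern of the
merged tuple determine the two original patterns. So $p_\sigma p_\rho$ is a finite
sum of functions $p_{\sigma'}$. Next, let $K_j\to K$, and take
$0<s_1<\dots<s_n$ avoiding $M(K)$ and the countably many endpoints of blocks of
$K$. If $s_n>M(K)$, then eventually $s_n>M(K_j)$. Otherwise eventually
$s_n<M(K_j)$, and each $[s_i,s_{i+1}]$ either misses $K$ or meets it in an interior
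point. Both properties pass to $K_j$ for large $j$. Bounded convergence gives
$p_\sigma(K_j)\to p_\sigma(K)$.

(ii) Let $m=p_{(1)}(K)>0$. The values $p_\sigma(K)$ determine the law of the
pattern of $n$ independent uniform points in $[0,m]$. If $F_n$ is the empirical
distribution function of these points, then the partial sums of the pattern are
almost surely the numbers $nF_n(a)$, $a\in K$. By the Glivenko--Cantelli theorem,
$\{mF_n(a)\colon a\in K\}\to K$. So the $p_\sigma(K)$ determine $K$. The second
claim follows from (i) and the compactness of $\{M\le m+1\}$.

(iii) By (i), the images of the measures $p_\sigma\mu$ and $p_\sigma\nu$ under $M$
have the same moments. The first has an exponential moment, so they are equal.
Thus $\mu$ and $\nu$ agree on the span of the functions $e^{-jM}p_\sigma$,
$j\ge1$. This span is dense in $C_0(\cK)$ by the Stone--Weierstrass theorem.
\end{proof}

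\subsection{Poisson--Dirichlet interval partitions and the ordered restaurant}
\label{sec:crp}

Take independent $W_j\sim\mathtt{Beta}(\theta+j\alpha,1-\alpha)$, $j\ge1$, and
give the $n$th block the length $W_1\cdots W_{n-1}(1-W_n)$. Order the blocks
independently of their lengths. Block $n+1$ goes directly to the right of any
given earlier block with weight $\alpha$, and to the far left with weight
$\theta$. The resulting dust-free element of $\cK_1$ has law
$\pi=\PDIP(\alpha,\theta)$.

The \emph{ordered Chinese restaurant} $(C_n,\,n\ge1)$ is a Markov chain on
compositions with $C_1=(1)$. From a composition $\rho$ of $n$, it raises $\rho_i$
by one with weight $\rho_i-\alpha$, inserts a part $1$ just after $\rho_i$ with
weight $\alpha$, or inserts a part $1$ at the front with weight $\theta$. The
total weight is $n+\theta$.

Pitman and Winkel \cite[Proposition 6(ii)--(iii) and Corollary 7]{PW09} prove two
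facts, with left and right exchanged. First, removing a uniformly chosen customer
from $C_{N+1}$ leaves a composition distributed as $C_N$. Second, the set of
partial sums of $C_N/N$ converges almost surely to a set with law $\pi$. Sampling
$n$ customers from $C_N$ and letting $N\to\infty$, we obtain from Lemma
\ref{lem:poly}(i) that
\begin{equation}\label{eq:PW}
n!\,\pi(p_\sigma)=\BP(C_n=\sigma),\qquad|\sigma|=n\ge1.
\end{equation}
This probability is positive for every $\sigma$, also when $\theta=0$.

\subsection{Agreement with the original kernels}\label{sec:agree}

Let $r=1/2y$, and let $G\sim\Gam(\alpha,r)$ and $R\sim\PDIP(\alpha,\alpha)$ be
independent. In \cite[Definitions 1.2 and 1.4]{FRSW23}, the new state consists of
$G_0R_0$ followed by independent contributions of the blocks and the dust of $K$,
in their natural order.

A block of length $b$ contributes nothing with probability $e^{-br}$. Otherwise it
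contributes $[L]\star GR$, where $L$ is independent of $(G,R)$ and
\[
\EV[e^{-\lambda L}]
=\Big(\frac{r+\lambda}{r}\Big)^{\alpha}\frac{e^{br^2/(r+\lambda)}-1}{e^{br}-1}
=\sum_{n\ge1}\frac{(br)^n}{n!\,(e^{br}-1)}\Big(\frac r{r+\lambda}\Big)^{n-\alpha}.
\]
So $L\sim\Gam(N-\alpha,r)$, where $N$ is Poisson with mean $br$, conditioned to be
positive. This agrees with Definition \ref{def:kernel}.

The dust contributes a $\PDIP(\alpha,0)$, scaled by an independent $\Gam(1,r)$
variable, at each point of a Poisson process of rate $r$ on $K$. When $\theta=0$,
the first block in the construction of Section \ref{sec:crp} stays leftmost, and
the later ones follow the $(\alpha,\alpha)$ rule. So $\PDIP(\alpha,0)$ is the law
of $[1-W]\star WR$ for an independent $W\sim\mathtt{Beta}(\alpha,1-\alpha)$. By
beta-gamma algebra, each dust point contributes $[L]\star GR$ with an independent
$L\sim\Gam(1-\alpha,r)$. This is the case $\rho_i=1$ of Definition
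\ref{def:kernel}.

\begin{remark}
The arXiv text of \cite[Definition 1.4]{FRSW23} prints the rate on the dust as
$\alpha/y$. This is a misprint. The construction in that paper gives $1/2y$, by
its equation (4.1) and Proposition 2.12(i). With the printed rate, dust of mass
$m$ would turn at once into mass $2\alpha m$.
\end{remark}

\section{The self-similar process}\label{sec:ss}

\subsection{The expected sampling series}

Let $x_1,x_2,\dots$ be noncommuting variables, with $x_n$ of degree $n$. Put
$x_0=1$ and $x_\sigma=x_{\sigma_1}\cdots x_{\sigma_{\ell(\sigma)}}$. We work with
real formal series in the $x_\sigma$, and take expectations and derivatives
coefficient by coefficient. Define $S(K)=\sum_\sigma p_\sigma(K)x_\sigma$. No group
of points straddles the junction of a concatenation, so
\begin{equation}\label{eq:mult}
S(K\star K')=S(K)S(K'),\qquad S([b])=B(b):=\sum_{n\ge0}\frac{b^n}{n!}x_n.
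\end{equation}
Let $Q_0$ be the derivation given by
\[
Q_0x_n=(n-\alpha)x_{n+1}+\alpha x_nx_1,
\]
a formula that also holds for $n=0$. Put $Q_\theta v=\theta x_1v+Q_0v$. These
operators raise the degree by one, so $e^{tQ_\theta}$ is well defined. The Leibniz
rule $Q_\theta(vw)=(Q_\theta v)w+v\,Q_0w$ gives
\begin{equation}\label{eq:leibniz}
e^{tQ_\theta}(vw)=(e^{tQ_\theta}v)(e^{tQ_0}w).
\end{equation}
Write $(a)_j=a(a+1)\cdots(a+j-1)$. Iterating
$Q_0(x_nw)=(n-\alpha)x_{n+1}w+x_nQ_\alpha w$ gives
$Q_0^mx_n=\sum_j\binom mj(n-\alpha)_j\,x_{n+j}\,Q_\alpha^{m-j}1$. Therefore
\begin{equation}\label{eq:flow}
e^{tQ_0}x_n=\Bigg(\sum_{j\ge0}\frac{(n-\alpha)_j\,t^j}{j!}\,x_{n+j}\Bigg)J,
\qquad J:=e^{tQ_\alpha}1,\qquad n\ge0.
\end{equation}

The series $Q_\theta x_\rho$ lists the moves of the restaurant from $\rho$ with
their weights. So by \eqref{eq:PW}, the series
$S_n=\sum_{|\sigma|=n}\pi(p_\sigma)x_\sigma$ satisfy
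\begin{equation}\label{eq:seat}
Q_\theta S_{n-1}=\lambda_nS_n,\qquad n\ge1,
\end{equation}
and hence $Q_\theta^n1=n!\,(\theta)_nS_n$. In the notation of Definition
\ref{def:kernel}, $\EV[G_0^n]=(\theta)_nt^n$. It follows that
\begin{equation}\label{eq:imm}
\EV[S(G_0R_0)]=e^{tQ_\theta}1,\qquad\text{and likewise}\qquad
\EV[S(G_iR_i)]=J,\quad i\ge1.
\end{equation}

We record two direct consequences of Definition \ref{def:kernel}. The mass under
$\Gamma_y(\rho,\cdot\,)$ is $\Gam(\theta+|\rho|,1/t)$, and $|\rho|$ is Poisson with
mean $M(K)/t$. Thus
\begin{equation}\label{eq:mass}
\kappa_ye^{-\lambda M}=(1+\lambda t)^{-\theta}
\exp\Big(-\frac{\lambda M}{1+\lambda t}\Big),\qquad\lambda>-1/t.
\end{equation}
Also,
\begin{equation}\label{eq:mix}
\kappa_yf(K)=\sum_\rho e^{-M(K)/t}\,t^{-|\rho|}\,p_\rho(K)\,\Gamma_yf(\rho).
\end{equation}
If $f$ is measurable and bounded by a polynomial in $M$, then $\Gamma_yf(\rho)$ is
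bounded by a polynomial in $|\rho|$. By \eqref{eq:basic}, the series
\eqref{eq:mix} then converges uniformly on each set $\{M\le m\}$. So
\emph{$\kappa_yf$ is continuous for every such $f$}.

\begin{proposition}\label{prop:key}
For all $K\in\cK$ and $y\ge0$, we have $\kappa_yS(K)=e^{2yQ_\theta}S(K)$.
\end{proposition}

\begin{proof}
Let $t=2y>0$. All coefficients on both sides are continuous in $K$, so we may take
$K=[b_1]\star\dots\star[b_k]$. By \eqref{eq:leibniz}, the right side is
\[
(e^{tQ_\theta}1)\,(e^{tQ_0}B(b_1))\cdots(e^{tQ_0}B(b_k)).
\]
The blocks contribute independently, so by \eqref{eq:mult} the left side is also
an ordered product. Its first factor is $e^{tQ_\theta}1$, by \eqref{eq:imm}. It
remains to show that the contribution of a block of length $b$ has expected series
$e^{tQ_0}B(b)$.

The number $N$ of sample points in this block is Poisson with mean $b/t$. Given
$N\ge1$, the expected series is $\EV[B(L)\,|\,N]\,J$ with
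$L\sim\Gam(N-\alpha,1/t)$, that is,
\begin{equation}\label{eq:givenN}
\Bigg(\sum_{m\ge0}\frac{(N-\alpha)_m\,t^m}{m!}\,x_m\Bigg)J.
\end{equation}
Given $N=0$, the block contributes nothing and the series is $1$. This too equals
\eqref{eq:givenN}, by the case $n=0$ of \eqref{eq:flow}. Now Vandermonde's
convolution reads
\[
\frac{(N-\alpha)_m}{m!}=\binom{N+m-1-\alpha}{m}
=\sum_{n=0}^m\binom Nn\frac{(n-\alpha)_{m-n}}{(m-n)!},
\]
and $\EV\binom Nn=(b/t)^n/n!$. With $j=m-n$, the expectation of
\eqref{eq:givenN} is therefore
\[
\sum_{n\ge0}\frac{b^n}{n!}
\Bigg(\sum_{j\ge0}\frac{(n-\alpha)_j\,t^j}{j!}\,x_{n+j}\Bigg)J .
\]
By \eqref{eq:flow}, this is $e^{tQ_0}B(b)$.
\end{proof}

The coefficient of $x_\sigma$ in $Q_\theta S$ is the function $Dp_\sigma$ of
\eqref{eq:D}. So Proposition \ref{prop:key} says that
$D=\frac12\frac d{dy}\kappa_y\big|_{y=0}$ is a well-defined linear operator on
$\cP$, and that
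\begin{equation}\label{eq:exp}
\kappa_yf=e^{2yD}f,\qquad f\in\cP.
\end{equation}
The exponential is a finite sum, because $D$ lowers the degree.

\subsection{The Feller property and path-continuity}

Path-continuity will follow because $D$ is of second order. Part (ii) of the next
lemma is needed only in Section \ref{sec:unit}.

\begin{lemma}\label{lem:second}
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item If $f\in\cP$ and $f(K)=a$, then $D\big((f-a)^4\big)(K)=0$.
\item $D(Mp_\sigma)=M\,Dp_\sigma+(2|\sigma|+\theta)p_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is the identity $\sum_j\binom4j(-f)^{4-j}D(f^j)=0$. So both claims are
identities between continuous functions, and we may take
$K=[b_1]\star\dots\star[b_k]$. For $f\in\cP$, consider the polynomial
\[
\hat f(b,c)=f\big([c_0]\star[b_1]\star[c_1]\star\dots\star[b_k]\star[c_k]\big).
\]
The definition of $Q_0$ gives $Q_0B(b)=bB''(b)-\alpha B'(b)+\alpha B(b)x_1$.
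Moreover $B(0)=1$ and $B'(0)=x_1$. Applying the Leibniz rule to
$S(K)=B(b_1)\cdots B(b_k)$, we find
\[
Df(K)=\Bigg(\theta\,\partial_{c_0}+\sum_{i=1}^k
\big(b_i\partial_{b_i}^2-\alpha\,\partial_{b_i}+\alpha\,\partial_{c_i}\big)\Bigg)
\hat f\,\Bigg|_{c=0}.
\]
Claim (i) follows, since the first and second derivatives of $(\hat f-a)^4$ vanish
where $\hat f=a$. For (ii), note that $DM=\theta$. The product rule and Euler's
identity for homogeneous polynomials give, at $c=0$,
\[
D(Mp_\sigma)-M\,Dp_\sigma-\theta p_\sigma
=2\sum_{i=1}^kb_i\,\partial_{b_i}\hat p_\sigma=2|\sigma|p_\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Semigroup property.} By \eqref{eq:exp}, the measures
$\kappa_y\kappa_z(K,\cdot\,)$ and $\kappa_{y+z}(K,\cdot\,)$ agree on $\cP$. The
latter has an exponential moment by \eqref{eq:mass}. They are equal by Lemma
\ref{lem:poly}(iii).

\emph{Feller property.} Let $f\in C_0(\cK)$. We saw that $\kappa_yf$ is continuous.
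It vanishes at infinity, because by \eqref{eq:mass} the mass under
$\kappa_y(K,\cdot\,)$ tends to infinity in probability as $M(K)\to\infty$. Now start
the process from $K$. Applying \eqref{eq:exp} to $(p_\sigma-p_\sigma(K))^2$ shows
that $p_\sigma(K_y)\to p_\sigma(K)$ in $L^2$ as $y\downarrow0$. By Lemma
\ref{lem:poly}(ii), used along subsequences, $K_y\to K$ in probability. Hence
$\kappa_yf(K)\to f(K)$.

\emph{Path-continuity.} A conservative Feller process has a c\`adl\`ag version
\cite[Theorem 19.15]{Kallenberg}, which we take. Let $f\in\cP$. By \eqref{eq:exp},
\[
\EV_K\big[(f(K_y)-f(K))^4\big]=\sum_{j=0}^4\binom4j(-f(K))^{4-j}\,e^{2yD}(f^j)(K)
\]
is a polynomial in $y$ whose coefficients, as functions of $K$, lie in $\cP$. Its
constant term is zero, and so is its linear term, by Lemma \ref{lem:second}(i). The
moments of $M_z$ are locally bounded in $z$, again by \eqref{eq:exp}. The Markov
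property therefore gives, for each $T$ and each initial state, a constant $C$ with
\[
\EV\big[(f(K_{z+y})-f(K_z))^4\big]\le Cy^2,\qquad0\le y,z\le T.
\]
By Kolmogorov's criterion, the c\`adl\`ag process $f(K_y)$ is almost surely
continuous. The countably many $p_\sigma$ separate points, so $(K_y)$ has no jumps.

\emph{Self-similarity.} By Definition \ref{def:kernel}, $\kappa_{cy}(cK,\cdot\,)$ is
the image of $\kappa_y(K,\cdot\,)$ under scaling by $c$.
\end{proof}

\subsection{Total mass and pseudo-stationarity}

\begin{proof}[Proof of Proposition \ref{prop:more}(i)--(ii)]
Formula \eqref{eq:mass} is the Laplace transform of the $\BESQ(2\theta)$ transition
kernel \cite[Section XI.1]{RY}, which proves (i).

For (ii), we may condition on $Z_0=c$. Then
$\EV[S(K_y)]=e^{2yQ_\theta}\sum_nc^nS_n$. By \eqref{eq:seat}, this has the form
$\sum_nw_nS_n$ with scalars $w_n$. Adding up the coefficients of degree $n$ and
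using \eqref{eq:basic}, we get $w_n=\EV[M_y^n]=\EV[Z_y^n]$. So
$\EV[S(K_y)]=\EV[S(Z_yR)]$, and Lemma \ref{lem:poly}(iii) applies.
\end{proof}

\section{De-Poissonization and the generator}\label{sec:unit}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Start from $K\in\cK_1$, and let $(\mathcal F_y)$ be the usual augmented filtration.
By \eqref{eq:exp}, the process $f(K_y)-2\int_0^yDf(K_z)\,dz$ is a continuous
martingale for each $f\in\cP$. Fix $\sigma$ with $|\sigma|=n$ and put
$X_y=p_\sigma(K_y)$. We compare the drift of $MX$ given by Lemma
\ref{lem:second}(ii) with the one given by integration by parts. This yields
\[
d\langle X,M\rangle_y=4nX_y\,dy,\qquad\text{and in particular}\qquad
d\langle M\rangle_y=4M_y\,dy.
\]

Let $\zeta=\inf\{y\colon M_y=0\}$ and $A_y=\int_0^ydz/M_z$. On $[0,\zeta)$, It\^o's
formula shows that $\log M_y-2(\theta-1)A_y$ is a local martingale with quadratic
variation $4A_y$. So on the event $\{A_\zeta<\infty\}$, $M_y$ has a limit in
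$(0,\infty)$ as $y\uparrow\zeta$. This is impossible if $\zeta<\infty$, and it
forces $A_\zeta=\infty$ if $\zeta=\infty$. Thus $A_\zeta=\infty$ almost surely.
Hence $\tau$ is an increasing homeomorphism from $[0,\infty)$ onto $[0,\zeta)$, and
$\bar K$ has continuous paths.

By It\^o's formula again, on $[0,\zeta)$ the process
$p_\sigma(K_y/M_y)=X_yM_y^{-n}$ has drift
\[
\frac{2Dp_\sigma(K_y)}{M_y^n}
+\big({-2\theta n}+2n(n+1)-4n^2\big)\frac{X_y}{M_y^{n+1}}
=\frac2{M_y}\,\cA p_\sigma(K_y/M_y).
\]
After the time-change \eqref{eq:depois}, we see that
\begin{equation}\label{eq:mart}
p_\sigma(\bar K_u)-2\int_0^u\cA p_\sigma(\bar K_s)\,ds,\qquad u\ge0,
\end{equation}
is a local martingale for $(\mathcal F_{\tau(u)})$. It is bounded on bounded time
intervals, so it is a martingale.

Let $v=(p_\sigma)_{|\sigma|\le n}$, viewed as a column vector. By \eqref{eq:D},
$\cA v=Hv$ for a finite matrix $H$. Taking conditional expectations in
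\eqref{eq:mart} gives a linear differential equation, whose solution is
\begin{equation}\label{eq:ode}
\EV\big[v(\bar K_{s+u})\,\big|\,\mathcal F_{\tau(s)}\big]=e^{2uH}v(\bar K_s).
\end{equation}
By Lemma \ref{lem:poly} and the Stone--Weierstrass theorem, $\cP$ restricts to a
dense subspace of $C(\cK_1)$. So \eqref{eq:ode} shows that $\bar K$ is a
time-homogeneous Markov process. It also shows that the transition operators
preserve this subspace, and that on it they are strongly continuous with generator
$2\cA$. Since they are contractions, they form a Feller semigroup. A dense invariant
subspace of the domain of the generator is a core
\cite[Proposition 1.3.3]{EK86}.

Finally, the coefficient of $x_\sigma$ in \eqref{eq:seat} reads
$\pi(Dp_\sigma)=\lambda_{|\sigma|}\pi(p_\sigma)$. So $H\pi(v)=0$, and thus
$e^{2uH}\pi(v)=\pi(v)$ for all $u$ and $n$. By \eqref{eq:ode}, $\pi$ is stationary.
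\end{proof}

\section{Absence of dust}\label{sec:dust}

\begin{lemma}\label{lem:dust}
If $\bar K_0\sim\pi$, then almost surely $\Leb(\bar K_u)=0$ for all $u\ge0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $f_n$ be the sum of $n!\,p_\sigma$ over all $\sigma$ with
$|\sigma|=n$ and $\ell(\sigma)\ge\delta n$. For $K\in\cK_1$, this is the probability
that $n$ uniform points form at least $\delta n$ groups. If $\Leb(K)>\delta$, then
$f_n(K)\to1$ by the law of large numbers.

In the restaurant, $a_n=\ell(C_n)+\theta/\alpha$ increases by one with probability
$\alpha a_n/(n+\theta)$ and otherwise stays put. So for each integer $k\ge1$,
\[
\EV[(a_{n+1})_k]=\Big(1+\frac{k\alpha}{n+\theta}\Big)\EV[(a_n)_k],
\qquad\text{whence}\qquad\EV[\ell(C_n)^k]=O(n^{k\alpha}).
\]
By \eqref{eq:PW} and Markov's inequality, $\pi(f_n)=O(n^{-k(1-\alpha)})$. Taking
$k$ large, we get $\pi(f_n)=o(n^{-2})$.

Since $Df_n\ge0$, \eqref{eq:mart} shows that $e^{2\lambda_nu}f_n(\bar K_u)$ is a
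submartingale. We apply Doob's inequality on $n^2$ time intervals of length $n^{-2}$
and use stationarity:
\[
\BP\Big(\sup_{u\le1}f_n(\bar K_u)\ge\tfrac12\Big)
\le2n^2e^{2\lambda_n/n^2}\pi(f_n)\longrightarrow0.
\]
By Fatou's lemma, almost surely $\Leb(\bar K_u)\le\delta$ for all $u\le1$. Now let
$\delta\downarrow0$, and use stationarity to cover all times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:more}(iii)]
Call a state \emph{good} if the process started there almost surely has no dust
before the first time $\zeta$ at which its mass is zero. The good states form a
Borel set, because $\Leb$ is upper semicontinuous on $\cK$. This set contains
$\{0\}$, and it is invariant under scaling by self-similarity. By Lemma
\ref{lem:dust}, it has full $\pi$-measure.

Fix $y>0$ and put $t=2y$. By Proposition \ref{prop:more}(ii), almost every state is
good under
\[
\pi\kappa_y=\sum_\rho e^{-1/t}\,t^{-|\rho|}\,\pi(p_\rho)\,\Gamma_y(\rho,\cdot\,).
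\]
All weights in this sum are positive, by \eqref{eq:PW}. So each
$\Gamma_y(\rho,\cdot\,)$ is carried by the good states. By \eqref{eq:mix}, so is
$\kappa_y(K,\cdot\,)$ for every $K\in\cK$.

Now apply the Markov property at all rational times $y>0$. If $z>0$ and $M_z>0$,
then $M$ is positive on $[y,z]$ for some rational $y\in(0,z)$, so $\Leb(K_z)=0$. If
$M_z=0$, then $K_z=\{0\}$ has no dust either. Finally, a Feller process is a Hunt
process, and so is its restriction to a Borel set that it never leaves.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO09} A.~Borodin and G.~Olshanski. Infinite-dimensional diffusions as
limits of random walks on partitions. \emph{Probab. Theory Related Fields},
144:281--318, 2009.

\bibitem{BO13} A.~Borodin and G.~Olshanski. Markov dynamics on the Thoma cone: a
model of time-dependent determinantal processes with infinitely many particles.
arXiv:1303.2794.

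\bibitem{Ethier14} S.~N. Ethier. A property of Petrov's diffusion.
\emph{Electron. Commun. Probab.}, 19, 2014.

\bibitem{EG93} S.~N. Ethier and R.~C. Griffiths. The transition function of a
measure-valued branching diffusion with immigration. In \emph{Stochastic
Processes: A Festschrift in Honour of Gopinath Kallianpur}. Springer, 1993.

\bibitem{EK81} S.~N. Ethier and T.~G. Kurtz. The infinitely-many-neutral-alleles
diffusion model. \emph{Adv. in Appl. Probab.}, 13:429--452, 1981.

\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{FRL} V.~F\'eray and K.~Rivera-Lopez. Up-down chains and scaling limits:
application to permuton- and graphon-valued diffusions. arXiv:2512.20338.

\bibitem{FPRW20} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Diffusions on a space
of interval partitions: construction from marked L\'evy processes.
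\emph{Electron. J. Probab.}, 25, 2020.

\bibitem{FPRW21} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Diffusions on a space
of interval partitions: Poisson--Dirichlet stationary distributions.
\emph{Ann. Probab.}, 49:793--831, 2021.

\bibitem{FRSW22} N.~Forman, D.~Rizzolo, Q.~Shi and M.~Winkel. A two-parameter family
of measure-valued diffusions with Poisson--Dirichlet stationary distributions.
\emph{Ann. Appl. Probab.}, 32:2211--2253, 2022.

\bibitem{FRSW23} N.~Forman, D.~Rizzolo, Q.~Shi and M.~Winkel. Diffusions on a space
of interval partitions: the two-parameter model. \emph{Electron. J. Probab.},
28(61):1--46, 2023. Numbering follows arXiv:2008.02823.

\bibitem{GKLLRT} I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh and
J.-Y. Thibon. Noncommutative symmetric functions. \emph{Adv. Math.},
112:218--348, 1995.

\bibitem{Gnedin97} A.~V. Gnedin. The representation of composition structures.
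\emph{Ann. Probab.}, 25:1437--1450, 1997.

\bibitem{GP05} A.~Gnedin and J.~Pitman. Regenerative composition structures.
\emph{Ann. Probab.}, 33:445--479, 2005.

\bibitem{GRSZ} R.~C. Griffiths, M.~Ruggiero, D.~Span\`o and Y.~Zhou. Dual process in
the two-parameter Poisson--Dirichlet diffusion. arXiv:2102.08520.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern Probability}.
Springer, second edition, 2002.

\bibitem{Petrov09} L.~Petrov. A two-parameter family of infinite-dimensional
diffusions on the Kingman simplex. \emph{Funktsional. Anal. i Prilozhen.},
43:45--66, 2009.

\bibitem{PW09} J.~Pitman and M.~Winkel. Regenerative tree growth: binary
self-similar continuum random trees and Poisson--Dirichlet compositions.
\emph{Ann. Probab.}, 37:1999--2041, 2009.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

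\bibitem{RLR} K.~Rivera-Lopez and D.~Rizzolo. Diffusive limits of two-parameter
ordered Chinese Restaurant Process up-down chains. arXiv:2011.06577.

\bibitem{SW} Q.~Shi and M.~Winkel. Up-down ordered Chinese restaurant processes with
two-sided immigration, emigration and diffusion limits. arXiv:2012.15758.

\bibitem{Shiga90} T.~Shiga. A stochastic equation based on a Poisson system for a
class of measure-valued diffusion processes. \emph{J. Math. Kyoto Univ.},
30:245--279, 1990.

\end{thebibliography}
\end{document}
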